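\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\M}{\mathfrak M}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\FS}{\Lambda_{\rm FS}}
\newcommand{\nc}[2]{\|#1\|_{\mathrm L^{#2}(\C)}}
\newcommand{\nr}[2]{\|#1\|_{\mathrm L^{#2}(\R)}}

\title{Keller-Lieb-Thirring inequalities on cylinders:\\ symmetry for the whole spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compare all the negative eigenvalues of a Schr\"odinger operator on an infinite cylinder with those of an operator on the line. Below a threshold on its norm, any potential is dominated, eigenvalue by eigenvalue and up to an arbitrarily small error, by a potential of one variable whose norm is not larger. For potentials of arbitrary norm, the same holds for the spectrum truncated at a fixed level. This gives Lieb-Thirring inequalities on cylinders with the sharp one-dimensional constants. In dimension two and for exponents close to one, the threshold is exactly the one at which the ground state problem undergoes \emph{symmetry breaking}. For large exponents it is given asymptotically by the spectral gap of the cross-section, on every cylinder. The proofs use a symmetrization which stretches the axis and a fixed point argument on density matrices.

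\smallskip\noindent\textbf{Keywords.} Cylinder; Schr\"odinger operator; higher eigenvalues; Lieb-Thirring inequalities; optimal constants; symmetry; symmetry breaking

\noindent MSC: 35P15; 58J50; 81Q10; 81Q35
\end{abstract}

\section{Introduction and main results}\label{Sec:Intro}

Let $\M$ be a closed connected Riemannian manifold of dimension $d-1\ge1$, with spectral gap $\lambda_1^\M$, and let $(s,z)$ be the variable on $\C:=\R\times\M$. The measure on $\M$ is normalized to be a probability measure, and $\|\cdot\|_t$ stands for the norm of $\mathrm L^t(\M)$. We fix $q>d/2$ and set
\[
\gamma:=q-\tfrac12\,,\qquad\sigma:=\tfrac1{q-1}\,,\qquad p:=2+2\,\sigma\,,\qquad r:=2+\sigma\,.
\]
Potentials are nonnegative functions in $\mathrm L^q$. We write $-\lambda_1^\C[V]\le-\lambda_2^\C[V]\le\dots$ for the negative eigenvalues of $-\partial_s^2-\Delta_g-V$, repeated according to multiplicity and completed by zeros. The numbers $\lambda_j^\R[U]$ are defined in the same way for $-\partial_s^2-U$ on $\R$. All of them depend continuously on the potential in $\mathrm L^q$. With $V_1(s):=q\,(q-1)/(\cosh s)^2$ and $\mu_1:=\nr{V_1}q$, let
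\[
\Lambda_\R(\mu):=(q-1)^2\,(\mu/\mu_1)^{q/\gamma}\,.
\]

\begin{lem}[\cite{Ke,LT,CFL}]\label{lem:klt}
If $\nr Uq\le\mu$, then $\lambda_1^\R[U]\le\Lambda_\R(\mu)$, with equality for the potential $V_{1,\mu}(s)=\nu^2\,V_1(\nu s)$ of norm $\mu$. If $\nr{U_n}q\le\mu$ and $\lambda_1^\R[U_n]\to\Lambda_\R(\mu)$, then suitable translates of $U_n$ converge to $V_{1,\mu}$ in $\mathrm L^q(\R)$.
\end{lem}

J.~Dolbeault, M.J.~Esteban and M.~Loss showed in~\cite{DEL15,DEL16} that the bound $\lambda_1^\C[V]\le\Lambda_\R(\mu)$ holds for all $V$ of norm $\mu$ if $\mu$ is at most some threshold $\mu_\star$, and fails beyond it. Moreover
\begin{equation}\label{FS}
\Lambda_\R(\mu_\star)\le\FS:=\frac{(q-1)^2}{2\,q-1}\,\lambda_1^\M=\frac{\lambda_1^\M}{\sigma\,r}\,,
\end{equation}
with equality if $\M$ is a sphere. Here $\FS$ is the instability threshold of V.~Felli and M.~Schneider~\cite{FS}. Our purpose is to obtain such a symmetry result for all the eigenvalues at once.

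We say that $V$ is \emph{dominated up to the level} $\Lambda\in(0,+\infty]$ if, for any $N\ge1$ and $\varepsilon>0$, there is a potential $U$ on $\R$ such that
\[
\nr Uq\le\nc Vq\quad\mbox{and}\quad\lambda_j^\R[U]\ge\min\big\{\lambda_j^\C[V],\Lambda\big\}-\varepsilon\quad\forall\,j\le N\,.
\]
If $\Lambda=+\infty$, we simply say that $V$ is \emph{dominated}.

\begin{thm}\label{Thm:All}
There exists $\Lambda_0>0$, depending only on $\M$ and $q$, such that every potential on $\C$ is dominated up to the level $\Lambda_0$.
\end{thm}

Let $\mu_\infty$ be the largest $\mu$ such that all potentials of norm at most $\mu$ are dominated, and let $\Lambda_\infty:=\Lambda_\R(\mu_\infty)$. For $\mu\le\mu_\infty$, any continuous nondecreasing function of $\lambda_1,\dots,\lambda_N$ has the same supremum on $\C$ as on $\R$ among potentials of norm $\mu$. Our main result is concerned with the value of this threshold.

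\begin{thm}\label{Thm:Main}
We have $0<\Lambda_\infty\le\min\{\FS,\lambda_1^\M\}$. Moreover:
\begin{itemize}
\item[\rm(a)] There exists $q_0>1$ such that, if $d=2$ and $1<q\le q_0$, then $\Lambda_\infty=\FS$, that is, $\mu_\infty=\mu_\star$.
\item[\rm(b)] For any $\M$ there is a constant $C$ such that $(1-C/q)\,\lambda_1^\M\le\Lambda_\infty\le\lambda_1^\M$ for all $q$ large enough.
\end{itemize}
\end{thm}

Thus, in case (a), the higher eigenvalues impose no restriction beyond the one due to the ground state. This cannot be true for all exponents: on spheres we have $\mu_\infty<\mu_\star$ if $q>2+\sqrt2$, because then $\lambda_1^\M<\FS$.

Let $\mathrm L_\gamma$ be the best constant in the inequality $\sum_j\lambda_j^\R[U]^\gamma\le\mathrm L_\gamma\int_\R U^q\,ds$. It is the semiclassical constant if $\gamma\ge3/2$, see~\cite{LT,AL}. It is Keller's constant $\Lambda_\R(1)^\gamma$ if $1/2<\gamma\le3/2$, by the recent results of L.~Read and M.R.~Schulz~\cite{RS} for $\gamma=1$ and of~\cite{OAI} in general.

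\begin{cor}\label{Cor}
Any potential $V$ on $\C$ satisfies
\[
\sum_{j\ge1}\min\big\{\lambda_j^\C[V],\Lambda_0\big\}^\gamma\le\mathrm L_\gamma\int_\C V^q\,.
\]
If $\nc Vq=\mu\le\mu_\infty$, then
\[\tag{LT}
\sum_{j\ge1}\lambda_j^\C[V]^\gamma\le\mathrm L_\gamma\,\mu^q\,,
\]
and $\lambda_k^\C[V]\le\Lambda_\R(k^{-1/q}\mu)$ for any $k\ge1$. All these bounds are optimal. If $d=2$ and $1<q\le\min\{q_0,2\}$, then {\rm(LT)} holds for all potentials of norm $\mu$ if and only if $\Lambda_\R(\mu)\le\FS$.
\end{cor}

The carr\'e du champ computation of~\cite{DEL16} applies to one positive function. With several eigenvalues one has to deal with sign-changing functions at different energies, and we proceed differently.
\begin{itemize}
\item[(i)] Where the potential is locally small, it can be replaced by its $\mathrm L^q$ norm on each section. Elsewhere, a controlled number of linear constraints is enough. This proves Theorem~\ref{Thm:All} in Section~\ref{Sec:1d}, which also contains the upper bounds on $\Lambda_\infty$.
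\item[(ii)] To reach the optimal thresholds, we map a vector-valued function on $\C$ to a function on $\R$. In case (a) we take a nonlinear mean on each section and stretch the axis. A fixed point argument turns such a map into a comparison of eigenvalues. This is done in Section~\ref{Sec:Symmetry}. The sharp inequality on the circle which is needed for (a) is proved in Section~\ref{Sec:Circle}.
\end{itemize}

The closest earlier results are~\cite{DEL15,DEL16} and the partial symmetry result of~\cite{DEL12}, all of which bound a single eigenvalue. The latter relies on the lifting in dimension of A.~Laptev and T.~Weidl~\cite{LW}. In $\R^d$ with $d\ge2$, Keller's constant is known to bound the whole Riesz mean for $d=2$ and small exponents, by a theorem of R.L.~Frank and P.~Ivanisvili~\cite{FI}; see~\cite{FGL} for exponents at which it does not. We make no claim on the Euclidean problem. Our results on the threshold are also incomplete: we do not determine $\Lambda_\infty$ outside of case (a), and we do not compute $q_0$ or $\Lambda_0$.

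\section{One-dimensional comparison potentials: proof of Theorem~\ref{Thm:All} and obstructions}\label{Sec:1d}

For a function $f$ on $\C$, let $a(s):=\int_\M f(s,\cdot)$ and $v:=f-a$. The slabs $\C_k:=[k,k+1]\times\M$, $k\in\mathbb Z$, are isometric. Since $p$ is subcritical, there is a constant $C_S$ such that $\|v\|^2_{\mathrm L^p(\C_k)}\le C_S\int_{\C_k}|\nabla v|^2$. Let $p'=2\,q/(q+1)$ be the conjugate exponent of $p$, and define $\eta>0$ by $12\,C_S\,\eta^{1/q}=p'-1$.

\begin{lem}\label{lem:slab}
If $\int_{\C_k}V^q\le\eta$, then for any $f\in\mathrm H^1(\C_k)$
\[
\int_{\C_k}\big(|\nabla f|^2-V f^2\big)\ge\int_k^{k+1}\big(|a'|^2-\|V(s,\cdot)\|_q\,a^2\big)\,ds\,.
\]
\end{lem}
\begin{proof}
Let $\bar V:=\int_\M V$, $W:=V-\bar V$, $h:=\|W\|_{p'}$ and $\omega:=h^2/(\bar V+h)$, with $\omega=0$ where $h=0$. On $\C_k$ we have
\[
\int\big(|\nabla f|^2-Vf^2\big)=\int\big(|a'|^2-\bar Va^2\big)+\int\big(|\nabla v|^2-Vv^2-2\,a\,Wv\big)\,.
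\]
By the inequalities of H\"older and Sobolev,
\[
\int Vv^2\le\frac12\int|\nabla v|^2\quad\mbox{and}\quad2\int a\,Wv\le\frac12\int|\nabla v|^2+2\,C_S\,\|a\,W\|_{\mathrm L^{p'}(\C_k)}^2\,.
\]
Since $p'/(2-p')=q$ and $\bar V+h\le3\,\|V\|_q$, we also have
\[
\|a\,W\|_{\mathrm L^{p'}(\C_k)}^2\le\|\bar V+h\|_{\mathrm L^q(k,k+1)}\int\omega\,a^2\le3\,\eta^{1/q}\int\omega\,a^2\,.
\]
So the inequality holds with the potential $\bar V+\frac12\,(p'-1)\,\omega$. As $1<p'\le2$, the convexity inequality of~\cite{RX} states that $\|V\|_{p'}^2\ge\bar V^2+(p'-1)\,h^2$. Hence $\bar V+\frac12\,(p'-1)\,\omega\le\|V\|_{p'}\le\|V\|_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:All}]
Call a slab \emph{bad} if $\int_{\C_k}V^q>\eta$, and let $B$ be the union of the bad slabs. The Neumann operator $-\Delta-V$ on $\C_k$ has at most $C\,(1+\int_{\C_k}V^q)$ negative eigenvalues, because $q>d/2$; see~\cite{BS}. On each bad slab we require $f$ to be orthogonal to the corresponding eigenfunctions and to satisfy $a(k)=a(k+1)=0$. This amounts to $m\le C_1\int_BV^q$ linear constraints, where $C_1$ depends only on $\M$ and $q$.

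Let $\tilde a$ and $\tilde U$ be equal to $a$ and $\|V(s,\cdot)\|_q$ on the other slabs, and to $0$ on the bad ones. Under the constraints, $\tilde a\in\mathrm H^1(\R)$, $\nr{\tilde a}2\le\nc f2$, and by Lemma~\ref{lem:slab}
\[
\int_\C\big(|\nabla f|^2-Vf^2\big)\ge\int_\R\big(|\tilde a'|^2-\tilde U\,\tilde a^2\big)\,.
\]
The min-max principle gives $\lambda_{j+m}^\C[V]\le\lambda_j^\R[\tilde U]$ for all $j$.

Set $\mu_0:=C_1^{-1/q}$ and $\Lambda_0:=\Lambda_\R(\mu_0)$. We truncate $\tilde U$ and $m$ copies of $V_{1,\mu_0}$ to long intervals and translate them far apart. Their sum $U$ satisfies $\int_\R U^q\le\int_{\C\setminus B}V^q+m/C_1\le\int_\C V^q$. Trial functions with disjoint supports show that $\lambda_j^\R[U]\ge\min\{\lambda_j^\C[V],\Lambda_0\}-\varepsilon$ for $j\le N$.
\end{proof}

If $\nc Vq^q\le\eta$, there is no bad slab and $V$ is dominated. Hence $\Lambda_\infty>0$.

\begin{lem}\label{lem:upper}
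We have $\Lambda_\infty\le\min\{\FS,\lambda_1^\M\}$.
\end{lem}
\begin{proof}
If all potentials of norm $\mu$ are dominated, then $\mu\le\mu_\star$ by Lemma~\ref{lem:klt}, so that $\Lambda_\infty\le\FS$ by~\eqref{FS}. Assume next that $\Lambda_\R(\mu)>\lambda_1^\M$. On $\R$, the potential $V_{1,\mu}$ has a finite number $m$ of negative eigenvalues. On $\C$ it has the additional eigenvalue $\lambda_1^\M-\Lambda_\R(\mu)$, so that $\lambda_{m+1}^\C[V_{1,\mu}]>0$. If it were dominated, there would be potentials $U_n$ of norm at most $\mu$ with $\lambda_1^\R[U_n]\to\Lambda_\R(\mu)$ and $\liminf\lambda_{m+1}^\R[U_n]>0$. This contradicts the last statement of Lemma~\ref{lem:klt}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor} from the theorems]
The two bounds on sums follow by applying the one-dimensional inequality to $U$ and letting $\varepsilon\to0$, then $N\to+\infty$. On $\R$, the $k$-th eigenfunction has $k$ nodal intervals, and one of them carries at most $\mu^q/k$ of $\int_\R U^q$. Hence $\lambda_k^\R[U]\le\Lambda_\R(k^{-1/q}\mu)$ by Lemma~\ref{lem:klt}, and the bound carries over to $\C$.

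For optimality, notice that $\lambda_j^\C[U]\ge\lambda_j^\R[U]$ and that the one-dimensional inequality is invariant under $U\mapsto\nu^2\,U(\nu\,\cdot)$. For $\lambda_k$, use $k$ distant copies of an optimal well. Finally, if $q\le2$ then $\mathrm L_\gamma\,\mu^q=\Lambda_\R(\mu)^\gamma$. When $\mu>\mu_\star$, the first eigenvalue alone therefore violates (LT) for some $V$.
\end{proof}

\section{Symmetry: a fixed point and a symmetrization}\label{Sec:Symmetry}

Let $V$ be a potential of norm $\mu>0$ and let $\Lambda:=\Lambda_\R(\mu)$. To prove that $V$ is dominated, we may assume by density that $V\in C_c^\infty(\C)$. Fix $\varepsilon>0$ and $N$, and write $E_j:=\lambda_j^\C[V]$. We may assume that $E_N>\varepsilon$, since there is nothing to prove for smaller eigenvalues. Let $\mathcal X_j$ be the real span of the first $j$ eigenfunctions, and let
\[
e_j:=\min\{E_j-\varepsilon,\Lambda\}\,,\qquad u_*(s):=\varsigma/\cosh\big(\sqrt{E_N}\,s\big)\,.
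\]
Here $\varsigma>0$ is so small that $\int_\R(|u_*'|^2+\Lambda\,u_*^2)<\varepsilon$. Separation of variables outside the support of $V$ shows that $|f|+|\nabla f|\le C\,u_*$ for any $f\in\mathcal X_N$ with $\nc f2\le1$.

Let $\mathcal S$ be the compact convex set of families $\Gamma=(\Gamma_1,\dots,\Gamma_N)$, where $\Gamma_j$ is a nonnegative symmetric operator on $\mathcal X_j$ and $\sum_j\operatorname{tr}\Gamma_j=1$. Write $\Gamma_j=\sum_kf_{jk}\otimes f_{jk}$, and let $u$ be the vector whose components are the $f_{jk}$ and $u_*$. Let $K$ be the diagonal matrix equal to $\sqrt{e_j}$ on the components $f_{jk}$ and to $\sqrt\Lambda$ on $u_*$. By construction and by H\"older's inequality,
\begin{equation}\label{neg}
\mathcal Q(u):=\int_\C\big(|\nabla u|^2+|Ku|^2\big)<\int_\C V\,|u|^2\le\mu\,\nc up^2\,.
\end{equation}

Suppose that to each $\Gamma$ we associate a linear map $T:\mathcal X_N+\R\,u_*\to\mathrm H^1(\R)$ and a function $\bar u_0\in\mathrm H^1(\R)$. With $T$ acting on each component, we set
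\[
\bar u:=(Tu,\bar u_0)\,,\qquad\bar{\mathcal Q}(\bar u):=\int_\R\big(|\bar u'|^2+|K\,Tu|^2+\Lambda\,\bar u_0^2\big)\,,\qquad U:=\mu\,\frac{|\bar u|^{2\sigma}}{\nr{\bar u}p^{2\sigma}}\,.
\]
We call this rule a \emph{reduction} if
\begin{equation}\label{red}
\bar{\mathcal Q}(\bar u)<\mu\,\nr{\bar u}p^2\quad\forall\,\Gamma\in\mathcal S
\end{equation}
and if the quadratic forms on $\mathcal X_j$ given by
\[
A_j(\Gamma)[f]:=\int_\R\big(|(Tf)'|^2+(e_j-U)\,|Tf|^2\big)
\]
depend continuously on $\Gamma$.

\begin{lem}\label{lem:fixed}
If there is a reduction, then for some $\Gamma$ we have $\nr Uq=\mu$ and $\lambda_j^\R[U]>E_j-\varepsilon$ for all $j\le N$.
\end{lem}
\begin{proof}
For any $\Gamma$ we have $\nr Uq=\mu$ and $\int_\R U\,|\bar u|^2=\mu\,\nr{\bar u}p^2$. By Lemma~\ref{lem:klt}, the components $Tu_*$ and $\bar u_0$ give nonnegative contributions to $\bar{\mathcal Q}(\bar u)-\int_\R U\,|\bar u|^2$. Hence~\eqref{red} implies
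\[
\langle A(\Gamma),\Gamma\rangle:=\sum_j\operatorname{tr}\big(A_j(\Gamma)\,\Gamma_j\big)<0\quad\forall\,\Gamma\in\mathcal S\,.
\]
We now use the classical argument of~\cite{HS} for variational inequalities. Let $\Pi$ be the nearest point projection onto $\mathcal S$. By Brouwer's theorem, $\Gamma\mapsto\Pi(\Gamma+A(\Gamma))$ has a fixed point. At this point,
\[
\langle A(\Gamma),\Gamma'\rangle\le\langle A(\Gamma),\Gamma\rangle<0\quad\forall\,\Gamma'\in\mathcal S\,,
\]
so that every $A_j(\Gamma)$ is negative definite. In particular $T\mathcal X_j$ has dimension $j$, and $\lambda_j^\R[U]>e_j$ by the min-max principle. Since $\lambda_j^\R[U]\le\Lambda$, this forces $e_j=E_j-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}{\rm(b)}]
Constants depend only on $\M$, and $\Lambda\le\lambda_1^\M$. Fix $p_0>2$ such that the Sobolev inequality $\|w\|_{p_0}^2\le\|w\|_2^2+C\,\|\nabla_gw\|_2^2$ holds on $\M$. For $\sigma$ small, H\"older's inequality and concavity give
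\begin{equation}\label{holder}
\|w\|_p^p\le\|w\|_2^p\,\Big(1+C\,\frac{\|\nabla_gw\|_2^2}{\|w\|_2^2}\Big)^{\frac{\sigma p_0}{p_0-2}}\le\|w\|_2^p+C\,\sigma\,\|w\|_2^{2\sigma}\,\|\nabla_gw\|_2^2\,.
\end{equation}
We take $Tf:=\int_\M f$ and $\bar u_0:=\|u-Tu\|_2$, so that $|\bar u|=\|u\|_2$. The continuity in $\Gamma$ is clear. To check~\eqref{red}, we may assume by homogeneity that $\nc up=1$. With $\mathsf E:=\int_\C|\nabla_gu|^2$, Poincar\'e's inequality on $\M$ and~\eqref{neg} give
\[
\bar{\mathcal Q}(\bar u)\le\mathcal Q(u)-\big(1-\Lambda/\lambda_1^\M\big)\,\mathsf E<\mu-\big(1-\Lambda/\lambda_1^\M\big)\,\mathsf E\,.
\]
As $\nr{\bar u}p\le1$, we have $|\bar u|^r\le\frac r2\int_\R|\bar u|^{p/2}\,|\bar u'|\le\frac r2\,\sqrt\mu$. By the formula for $\Lambda_\R$, $\mu$ is bounded uniformly for large $q$. Applying~\eqref{holder} to $w=|u|$, we find
\[
\nr{\bar u}p^2\ge\nr{\bar u}p^p\ge1-C\,\sigma\,\mathsf E\,.
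\]
Hence~\eqref{red} holds as soon as $1-\Lambda/\lambda_1^\M\ge C\,\sigma$ for a suitable $C$. We conclude with Lemmas~\ref{lem:fixed} and~\ref{lem:upper}.
\end{proof}

For (a) we need a reduction which loses nothing at the threshold $\FS$. If $u$ is a vector-valued function on $\M$ with $w:=|u|>0$, let
\[
n:=\frac uw\,,\quad\hat w:=\frac w{\|w\|_2}\,,\quad\theta:=\int_\M\hat w^2\,n\,,\quad\delta^2:=1-|\theta|^2=\int_\M\hat w^2\,|n-\theta|^2\,,\quad\ell:=\frac{\|w\|_r^2}{\|w\|_2^2}\,.
\]

\begin{lem}\label{lem:stretch}
Assume that any smooth nonvanishing vector-valued function $u$ on $\M$ satisfies
\[\tag{S}
\frac{\|w\|_p^p}{\|w\|_r^{2\sigma}}+20\,\ell^2\,\delta^2\,\|w\|_2^2\le\|w\|_2^2+\frac1\Lambda\,\|\nabla_gu\|_2^2\,.
\]
Then there is a reduction.
\end{lem}
\begin{proof}
We use the above notation on each section of $\C$ and set
\[
\bar w:=\|w\|_r\,,\qquad X_0:=\frac{\|w\|_p^p}{\bar w^p}\,,\qquad X:=X_0+19\,\ell\,\delta^2\,,\qquad c:=\frac2{2-\delta^2}\,,
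\]
\[
Tf:=c\,\sqrt\ell\int_\M\hat w\,f\,,\qquad\bar u_0:=\tfrac12\,c\,\delta^2\,\bar w\,.
\]
These are regarded as functions of the stretched variable $t(s):=\int_0^sX$. We have $\bar u=\bar w\,\nu$, where $\nu:=(2\,\theta,1-|\theta|^2)/(1+|\theta|^2)$ is the inverse stereographic projection of $\theta$. Hence $|\nu|=1$ and $|\partial_s\nu|=c\,|\partial_s\theta|$. Notice also that $c^2\le1+3\,\delta^2$.

\smallskip\noindent\emph{Step 1. The $\mathrm L^p$ norm.} We have $\int_\R|\bar u|^p\,dt=\int_\R X\,\bar w^p\,ds\ge\nc up^p$.

\smallskip\noindent\emph{Step 2. The kinetic energy.} Let $\alpha:=|\partial_s\|w\|_2|$, $\beta:=\|w\|_2\,\|\partial_s\hat w\|_2$ and $\tau:=\|w\,\partial_sn\|_2$, so that $\|\partial_su\|_2^2=\alpha^2+\beta^2+\tau^2$. We have $\partial_s\bar w=\int_\M\psi\,\partial_sw$ with $\psi:=(w/\bar w)^{1+\sigma}$, and
\[
\|\psi\|_2^2=X_0\,,\qquad\int_\M\psi\,\hat w=\sqrt\ell\,.
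\]
In particular $X_0\ge\ell\ge1$. Since $\int_\M\hat w\,\partial_s\hat w=0$, we also have
\[
\partial_s\theta=\int_\M\hat w^2\,\partial_sn+2\int_\M\hat w\,\partial_s\hat w\,(n-\theta)\,.
\]
The Cauchy-Schwarz inequality now gives
\[
|\partial_s\bar w|\le\sqrt\ell\,\alpha+\sqrt{X_0-\ell}\;\beta\,,\qquad\bar w\,|\partial_s\nu|\le c\,\sqrt\ell\,(2\,\delta\,\beta+\tau)\,.
\]
The Gram matrix $G$ of these two linear forms in $(\alpha,\beta,\tau)$ satisfies
\[
G_{11}=X_0\,,\quad G_{22}=c^2\,\ell\,(1+4\,\delta^2)\le\ell+19\,\ell\,\delta^2\,,\quad G_{12}^2\le16\,\ell\,\delta^2\,(X_0-\ell)\,.
\]
Thus $X-G_{11}=19\,\ell\,\delta^2$ and $X-G_{22}\ge X_0-\ell$, so that $G\le X\,\mathrm{Id}$. It follows that
\[
\int_\R|\partial_t\bar u|^2\,dt=\int_\R X^{-1}\,|\partial_s\bar u|^2\,ds\le\int_\C|\partial_su|^2\,.
\]

\noindent\emph{Step 3. The terms without derivatives.} Let $D:=(\Lambda-K^2)^{1/2}$. Since $c^2X\bar w^2\ge\|w\|_2^2$,
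\[
X\,\big(|K\,Tu|^2+\Lambda\,\bar u_0^2\big)=X\,\bar w^2\,\big(\Lambda-c^2\,|D\theta|^2\big)\le\Lambda\,X\,\bar w^2-\|w\|_2^2\,|D\theta|^2\,.
\]
On the other hand,
\[
\|Ku\|_2^2=\Lambda\,\|w\|_2^2-\|Du\|_2^2\ge\|w\|_2^2\,\big(\Lambda-|D\theta|^2-\Lambda\,\delta^2\big)\,.
\]
Because $X\bar w^2=\|w\|_p^p/\|w\|_r^{2\sigma}+19\,\ell^2\delta^2\,\|w\|_2^2$, inequality (S) yields
\[
X\,\big(|K\,Tu|^2+\Lambda\,\bar u_0^2\big)\le\|Ku\|_2^2+\|\nabla_gu\|_2^2\,.
\]
Together with Step 2 this proves that $\bar{\mathcal Q}(\bar u)\le\mathcal Q(u)$. Then~\eqref{red} follows from~\eqref{neg} and Step 1.

\smallskip\noindent\emph{Step 4. Continuity.} In the variable $s$,
\[
A_j(\Gamma)[f]=\int_\R\big(X^{-1}\,|\partial_sTf|^2+X\,(e_j-U)\,|Tf|^2\big)\,ds\,.
\]
The integrand depends on $\Gamma$ only through the kernel $u(x)\cdot u(x')$, which is affine in $\Gamma$. Uniformly on $\mathcal S$ we have $u_*\le w\le C\,u_*$ and $|\nabla u|\le C\,u_*$. The integrand is therefore continuous in $\Gamma$ and bounded by $C\,u_*^2$, and dominated convergence applies.
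\end{proof}

\section{The optimal threshold in dimension two}\label{Sec:Circle}

If $d=2$, we may assume by scaling that $\M=\R/2\pi\mathbb Z$. Then $\lambda_1^\M=1$ and $1/\FS=\sigma\,r$. All integrals in this section are averages over the circle. Let
\[
\mathsf F[w]:=\sigma\,r\,\|w'\|_2^2+\|w\|_2^2-\frac{\|w\|_p^p}{\|w\|_r^{2\sigma}}\,.
\]
The relation between the exponents $p$ and $r$ is the same as in the Gagliardo-Nirenberg inequalities of~\cite{DD}.

\begin{lem}\label{lem:circle}
If $\sigma$ is large enough, then $\mathsf F[w]\ge0$ for any smooth $w>0$. If moreover $2\pi\,\|w'\|_2\ge\|w\|_2$, then $\mathsf F[w]\ge\sigma\,\|w'\|_2^2$.
\end{lem}
\begin{proof}
We shall use the elementary bounds
\begin{equation}\label{osc}
\max w-\min w\le\pi\,\|w'\|_2\,,\qquad\|w\|_\infty^2\le\|w\|_2^2+2\pi\,\|w\|_2\,\|w'\|_2\,,
\end{equation}
and the following inequality, for positive functions $\Phi$, $\omega\in\mathrm H^1(\M)$:
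\begin{equation}\label{W}
\int\frac{4\,|\Phi'|^2+\Phi^2}\omega\ge\frac{\int\Phi^2\,\omega}{(\int\omega)^2}\,.
\end{equation}
This is Wirtinger's inequality for the antiperiodic function $\Psi=\Phi\,e^{iz/2}$ in the variable $\tau$ such that $d\tau=\omega\,dz/\!\int\omega$. See~\cite{EHL,BL} for closely related inequalities and changes of variables. Equality holds only if $\Psi$ is a linear combination of $e^{i\tau/2}$ and $e^{-i\tau/2}$. In that case $e^{iz}=\Psi/\bar\Psi$ is a M\"obius function of $e^{i\tau}$, so that $\omega/\!\int\omega$ is a Poisson kernel.

\smallskip\noindent\emph{Step 1. Large energies.} Normalize $\|w\|_r=1$ and let $Y:=1+(\sigma+4)^2\,\|w'\|_2^2$. With $\Phi=w^{1+r/2}$ and $\omega=w^r$, inequality~\eqref{W} gives $\int w^{p+4}\le Y$. By Jensen's inequality for the probability density $w^r$, we get $\|w\|_p^p\le Y^{\sigma/(\sigma+4)}$. We also have $\sigma\,r\,\|w'\|_2^2\ge(1-6/\sigma)\,(Y-1)$. Since $\|w\|_2\le1\le\|w\|_\infty$, \eqref{osc} gives $\|w\|_2^2\ge1-2\pi\sqrt Y/\sigma$. Altogether,
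\[
\mathsf F[w]\ge Y\,\big(1-13/\sigma-Y^{-4/(\sigma+4)}\big)\,.
\]
If $Y\ge e^4$ and $\sigma$ is large, the right-hand side is at least $Y/\sigma\ge\sigma\,\|w'\|_2^2$.

If $Y<e^4$, then $w=1+O(1/\sigma)$ uniformly and $2\pi\,\|w'\|_2<\|w\|_2$ for large $\sigma$. Up to a constant factor, we can then write $w=e^{\epsilon f}$ with $\epsilon:=1/\sigma$, $\int f=0$ and $\|f'\|_2\le8$. It remains to prove that, for such $f$ and for small $\epsilon>0$,
\[
F_\epsilon(f):=(1+2\epsilon)\int e^{2\epsilon f}\,|f'|^2+\int e^{2\epsilon f}-\frac{\int e^{(2+2\epsilon)f}}{\big(\int e^{(1+2\epsilon)f}\big)^{2/(1+2\epsilon)}}\ge0\,.
\]

\noindent\emph{Step 2. The limit $\epsilon=0$ and the first correction.} The map $(\epsilon,f)\mapsto F_\epsilon(f)$ is smooth, with derivatives bounded on bounded subsets of $\mathrm H^1$. We write
\[
F_\epsilon=(1+2\epsilon)\,(F_0+\epsilon\,G_\epsilon)\,,
\]
where $G_\epsilon$ has the same properties. On functions of zero mean, the Taylor expansion of $F_\epsilon$ at $0$ starts with $(1+2\epsilon)\int(|f'|^2-f^2)$. Hence $G_\epsilon$ vanishes to third order at $0$.

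Inequality~\eqref{W} with $\Phi^2=\omega=e^f$ shows that $F_0\ge0$. It also shows that any zero of $F_0$ with zero mean is one of the functions
\[
f_b:=-\log|1-\bar b\,e^{iz}|^2=2\operatorname{Re}\sum_{k\ge1}\bar b^k\,e^{ikz}/k\,,\qquad|b|<1\,.
\]
Let $\varrho:=|b|$, $\mathsf a:=(1+\varrho^2)/(1-\varrho^2)$, $\mathsf L:=-\log(1-\varrho^2)$ and $f:=f_b-\mathsf L$. After a rotation,
\[
e^f=\sum_{k\in\mathbb Z}\varrho^{|k|}e^{ikz}\,,\qquad e^{2f}=\sum_{k\in\mathbb Z}(\mathsf a+|k|)\,\varrho^{|k|}e^{ikz}\,,\qquad|f'|^2=2\,\mathsf a\,e^f-e^{2f}-1\,.
\]
These formulas give $\int|f'|^2=\mathsf a-1$, so that $F_0(f_b)=0$. They also give $\int f\,e^f=\mathsf L$ and $\int f\,e^{2f}=\mathsf a\,\mathsf L+\mathsf a-1$. As $F_\epsilon(f_b)=e^{2\epsilon\mathsf L}\,F_\epsilon(f)$, we obtain
\begin{align}
G_0(f_b)=\partial_\epsilon F_\epsilon(f)\big|_{\epsilon=0}&=2\int|f'|^2+2\int f\,\big(|f'|^2+1-e^{2f}\big)+4\,\mathsf a\int f\,e^f\nonumber\\
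&=\frac4{1-\varrho^2}\,\big((1+\varrho^2)\,\mathsf L-\varrho^2\big)\ge6\,\varrho^4\,.\label{G}
\end{align}

\noindent\emph{Step 3. Bounded energies.} Assume by contradiction that $F_{\epsilon_n}(f_n)<0$, where $\epsilon_n\to0_+$, $\int f_n=0$ and $\|f_n'\|_2\le8$. Then $G_{\epsilon_n}(f_n)<0$ and $F_0(f_n)\to0$. A subsequence converges weakly in $\mathrm H^1$ and uniformly. Since $F_0\ge0$, the limit is a zero $f_b$ of $F_0$ and the convergence is strong. Hence $G_0(f_b)\le0$, and $b=0$ by~\eqref{G}.

It is thus enough to show that $F_\epsilon\ge0$ on a fixed neighborhood of $0$, for all small $\epsilon>0$. We decompose $f=f_b+g$, where $b$ is chosen so that the Fourier coefficients of $g$ of orders $0$ and $\pm1$ vanish. The function $f_b$ minimizes $F_0$, and the Hessian of $F_0$ at $0$ is coercive on such functions $g$. So, for some $c_0>0$ and all small $f$,
\[
F_0(f)\ge c_0\,\|g\|_{\mathrm H^1}^2\,.
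\]
The function $(\epsilon,b)\mapsto G_\epsilon(f_b)$ is smooth, radial in $b$ and $O(|b|^3)$. It is therefore $|b|^4$ times a continuous function, and by~\eqref{G} it is at least $|b|^4$ for small $\epsilon$ and $b$. Using $\|DG_\epsilon(f)\|\le C\,\|f\|_{\mathrm H^1}^2$, we arrive at
\[
F_0(f)+\epsilon\,G_\epsilon(f)\ge c_0\,\|g\|_{\mathrm H^1}^2+\epsilon\,|b|^4-C\,\epsilon\,\big(|b|^2+\|g\|_{\mathrm H^1}^2\big)\,\|g\|_{\mathrm H^1}\,.
\]
This is nonnegative for small $\epsilon$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}{\rm(a)}]
By Lemmas~\ref{lem:upper}, \ref{lem:fixed} and~\ref{lem:stretch}, it suffices to prove (S) with $1/\Lambda=\sigma\,r$, since (S) then holds for all smaller $\Lambda$. As $|u'|^2=|w'|^2+w^2\,|n'|^2$, we have to show that
\[
20\,\ell^2\,\delta^2\,\|w\|_2^2\le\mathsf F[w]+\sigma\,r\,\|w\,n'\|_2^2\,.
\]

If $2\pi\,\|w'\|_2\le\|w\|_2$, then $\frac12\le\hat w\le\frac32$ by~\eqref{osc}, and $\ell\le9/4$. The vector $\theta$ minimizes $\xi\mapsto\int\hat w^2\,|n-\xi|^2$, so Poincar\'e's inequality gives
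\[
\delta^2\,\|w\|_2^2\le\tfrac94\,\|w\|_2^2\,\|n'\|_2^2\le9\,\|w\,n'\|_2^2\,.
\]
The left-hand side of the desired inequality is thus at most $912\,\|w\,n'\|_2^2$. We conclude for $\sigma$ large, because $\mathsf F[w]\ge0$.

If $2\pi\,\|w'\|_2\ge\|w\|_2$, then $\|w\|_\infty^2\le4\pi\,\|w\|_2\,\|w'\|_2$ by~\eqref{osc}. Hence
\[
20\,\ell^2\,\delta^2\,\|w\|_2^2\le20\,\frac{\|w\|_\infty^4}{\|w\|_2^2}\le320\,\pi^2\,\|w'\|_2^2\,.
\]
By Lemma~\ref{lem:circle}, this is at most $\mathsf F[w]$ for $\sigma$ large. Since $\sigma=1/(q-1)$, the proof is complete.
\end{proof}

The smallness of $q-1$ enters in two places: the proof of Lemma~\ref{lem:circle}, and the absorption of the term in $\delta^2$ by the variations of the direction $n$. We do not know whether $\mu_\infty=\mu_\star$ for all $q\le2$ when $\M$ is a sphere.

\end{document}
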